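\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Large time behavior with a doping profile]{Large time behavior of large solutions to the one-dimensional non-isentropic Navier--Stokes--Poisson equations with a non-flat doping profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional heat-conducting Navier--Stokes--Poisson equations on the line, with or without the Boltzmann relation. For bounded doping profiles of arbitrary size, we prove that the stationary state attracts vacuum-free $H^1$ perturbations of arbitrary size, with time-independent upper and lower bounds for the specific volume and the temperature. The viscosity may be any smooth function of the specific volume that is bounded away from zero. The heat conductivity may degenerate at zero temperature and obeys no growth condition. This extends a theorem of Zhang and Zhao, who assumed zero doping and left the non-flat case open. In the absence of doping and of the Boltzmann relation, we also prove convergence in $H^1$ and the sharp decay rate $t^{-1/4}$ for large integrable data. The main tool is a weighted average of the stress in which the pressure dominates any bounded force.
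\end{abstract}

\maketitle

\section{Introduction}
\subsection{The models}
In the Lagrangian mass coordinate $x\in\bbR$, a viscous heat-conducting gas of charged particles obeys the Navier--Stokes--Poisson (NSP) equations
\begin{equation}\label{nsp}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=\left(\frac{\mu u_x}{v}\right)_x+\frac{\Phi_x}{v},\\
c_v\theta_t+pu_x=\frac{\mu u_x^2}{v}+\left(\frac{\kappa\theta_x}{v}\right)_x,\\
\left(\frac{\Phi_x}{v}\right)_x=1-ve^{-\chi\Phi}-vb(Y),
\end{cases}
\qquad (v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0).
\end{equation}
The unknowns are the specific volume $v$, the velocity $u$, the temperature $\theta$ and the potential $\Phi$. The pressure is $p=R\theta/v$, and $R,c_v$ are positive constants. The value $\chi=0$ describes electrons in a fixed background, and $\chi=1$ describes ions surrounded by Boltzmann electrons. The position of the particle $x$ is
\[
Y(t,x)=Y_0(x)+\int_0^tu(s,x)\,ds,\qquad Y_0(x)=\int_0^xv_0(z)\,dz .
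\]

The doping profile $b$ is the density of immobile impurities, so it is a function of the position $y=Y(t,x)$, as in \cite{TWW}. With $\rho=1/v$, the last equation of \eqref{nsp} reads $\Phi_{yy}=\rho-e^{-\chi\Phi}-b(y)$. (In \cite{ZZ} the profile is written $b(x)$ and then set to zero. A profile carried by the fluid would be a different model, which we do not consider.) We assume only that
\begin{equation}\label{hyp-b}
b\in L^\infty(\bbR),\qquad\text{and}\qquad \operatorname*{ess\,inf}(1+b)>0\quad\text{if }\chi=0 .
\end{equation}
The transport coefficients are
\begin{equation}\label{hyp-mu}
\mu=h(v)\theta^{\alpha_1},\quad \kappa=k(v,\theta)\theta^{\alpha_2},\qquad
h_0:=\inf_{v>0}h>0,\quad \inf_{v>0,\ \theta\ge1/2}k>0,
\end{equation}
where $h$ and $k$ are positive $C^2$ functions on $(0,\infty)$ and $(0,\infty)^2$. We write $|\alpha|=|\alpha_1|+|\alpha_2|$ and always suppose $|\alpha|\le1$. The case $\alpha=0$ already includes $\mu=h(v)$ together with $\kappa=\theta^\beta$, for every $\beta\ge0$.

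\subsection{The main results}
By Lemma \ref{lem-stat} there is a unique $\bar\Phi\in W^{2,\infty}(\bbR)$ such that
\begin{equation}\label{stat}
\bar\Phi''=\bar\rho-e^{-\chi\bar\Phi}-b,\qquad \bar\rho:=e^{\bar\Phi/R}.
\end{equation}
Then $(\rho,u,\theta,\Phi)=(\bar\rho,0,1,\bar\Phi)(y)$ is a stationary state. We measure the deviation from it by
\[
w=v\bar\rho(Y),\qquad \psi=\Phi-\bar\Phi(Y),\qquad E=\psi_x/v .
\]
If $b\equiv0$, then $w=v$ and $\psi=\Phi$. For some $N_0\ge1$, arbitrarily large, the data are to satisfy
\begin{equation}\label{hyp-data}
\begin{gathered}
\|(w_0-1,u_0,\theta_0-1)\|_{H^1}\le N_0,\qquad v_0\ge N_0^{-1},\qquad \theta_0\ge N_0^{-1},\\
\text{and, if $\chi=0$,}\qquad 1-w_0=E_{0x}\ \text{ with }\ \|E_0\|_{L^2}\le N_0 .
\end{gathered}
\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution for which $v$ and $\theta$ have positive infima and
\[
u,\theta-1\in\mathcal X_T:=C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2),\qquad w-1,E,\chi\psi\in C([0,T];H^1).
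\]
When $\chi=0$ only $\Phi_x$ enters the system, and $\Phi$ is understood up to a function of $t$.

\begin{theorem}\label{thm1}
Let $\chi\in\{0,1\}$ and assume \eqref{hyp-b}, \eqref{hyp-mu} and \eqref{hyp-data}. There are $\epsilon_0,C>0$, depending only on $R,c_v,h,k,N_0$ and the essential bounds of $b$, such that for $|\alpha|\le\epsilon_0$, and in particular for $\alpha=0$, problem \eqref{nsp} has a unique global strong solution. For all $t\ge0$ and $x\in\bbR$,
\begin{gather}
C^{-1}\le v(t,x)\le C,\qquad C^{-1}\le\theta(t,x)\le C,\label{res1}\\
\|(w-1,u,\theta-1,E,\chi\psi)(t)\|_{H^1}^2+\int_t^{t+1}\|(u_{xx},\theta_{xx})\|_{L^2}^2\,ds+\int_0^\infty\|(u_x,\theta_x)\|_{L^2}^2\,ds\le C.\label{res2}
\end{gather}
For every $2<r\le\infty$,
\begin{equation}\label{res3}
\lim_{t\to\infty}\big(\|(w-1,u,\theta-1,E,\chi\psi)\|_{L^r}+\|(u_x,\theta_x)\|_{L^2}\big)=0 .
\end{equation}
If $b\equiv0$, so that $E_x=1-ve^{-\chi\Phi}$, then in addition
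\begin{equation}\label{res4}
\int_0^\infty\|(v_x,E_x,\chi E,u_{xx},\theta_{xx})\|_{L^2}^2\,dt\le C,\qquad
\lim_{t\to\infty}\|(v_x,E_x,\chi E)\|_{L^2}=0 .
\end{equation}
\end{theorem}

The second theorem reaches the endpoint $r=2$ and gives rates.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, let $\chi=0$ and $b\equiv0$. Then
\begin{equation}\label{dec0}
\lim_{t\to\infty}\|(v-1,u,\theta-1,\Phi_x)(t)\|_{H^1}=0 .
\end{equation}
If moreover $(u_0,\theta_0-1,\Phi_{0x})\in L^1$, then, with $C$ depending also on this $L^1$ norm,
\begin{align}
\|(u,\theta-1,\Phi_x)(t)\|_{L^r}&\le C(1+t)^{-\frac12(1-\frac1r)},\qquad 2\le r\le\infty,\label{dec1}\\
\|(v-1,v_x,u_x,\theta_x)(t)\|_{L^2}&\le C(1+t)^{-\frac34}.\label{dec2}
\end{align}
For such data, $\liminf_{t\to\infty}t^{1/4}\|\theta(t)-1\|_{L^2}>0$ whenever the excess energy
\[
\mathfrak m=\int_\bbR\Big(c_v(\theta_0-1)+\frac{u_0^2}2+\frac{\Phi_{0x}^2}{2v_0}\Big)dx
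\]
is not zero.
\end{theorem}

\begin{remark}
For $b\equiv0$ and constant $\mu,\kappa$, Theorem \ref{thm1} gives \cite[Theorem 1.1]{ZZ}. Non-flat doping is posed as an open problem in \cite[Remark 1.6]{ZZ}. Here $b$ may be large, discontinuous or periodic, and it may have different limits at $\pm\infty$. Theorem \ref{thm2} strengthens the conclusion of \cite{ZZ} even for constant coefficients: that paper obtains no rate, and no $L^2$ convergence of $u$, $\theta-1$ or, for $\chi=0$, of $\Phi_x$.
\end{remark}

\begin{remark}
In \cite[Theorem 1.2]{ZZ} the data are in $H^3$, and both coefficients are multiples of $h(v)\theta^\alpha$ with $|\alpha|$ small and
\[
h\sim v^{\ell_1}+v^{-\ell_2},\qquad vh'^2\le Ch^3,\qquad \ell_1,\ell_2\ge1,\qquad \tfrac2{1+2\ell_1}+\tfrac1{\ell_2}<\tfrac45 .
\]
Theorem \ref{thm1} replaces these conditions on $h$ by $\inf h>0$, decouples $\kappa$ from $\mu$, and works in $H^1$. We do not discuss the propagation of higher regularity. As in \cite{ZZ}, $\epsilon_0$ depends on the data. No rate is claimed when $\chi=1$ or $b\not\equiv0$.
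\end{remark}

\subsection{Former related results and main ideas}
For the Navier--Stokes equations, the large-data theory begins with Kanel$'$ \cite{Ka} and Kazhikhov--Shelukhin \cite{KS}. On the line, Jiang \cite{Ji} bounded $v$ uniformly in time, and Li--Liang \cite{LL} did so for $\theta$. Li--Xu \cite{LX} treated $\kappa=\theta^\beta$. A small temperature exponent in the viscosity was admitted by Wang--Zhao \cite{WZhao}, and for $H^1$ data with $\mu=\theta^\alpha$, $\kappa=\theta^\beta$ by Wang--Zhang \cite{WZhang}. For mass forces on a bounded interval, see Ducomet--Zlotnik \cite{DZ}.

For \eqref{nsp} with $b\equiv0$, Tan--Yang--Zhao--Zou \cite{TYZZ} constructed large solutions and found their asymptotics when the adiabatic exponent is near $1$. The closest work is that of Zhang--Zhao \cite{ZZ}, described above. In three dimensions, non-flat doping has been studied for small perturbations \cite{TWW} and for small energy \cite{CHS}, and optimal decay rates for small data go back to \cite{LMZ}. Global large solutions with doping in bounded planar domains are constructed in \cite{DuZ}.

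Our proof has three ingredients.
\begin{enumerate}
\item As in \cite{Ji,ZZ}, we compare the stress at a point with a nearby average, and we use the splitting into good and bad times from \cite{ZZ}. The average in \cite{ZZ} relies on a constant viscosity and on the sign of the background charge, whereas here $e^{-\Phi}+b$ may change sign. We use only that the force is bounded. Against the weight $x^{-2}$ on $[e^{-\lambda},1]$, the force contributes $O(\lambda)$, while the pressure contributes at least $c\lambda^2$. We also restrict the weight to the set where $v$ is moderate, so that the growth of $h$ plays no role. The bounds for $v$ then follow from a crossing argument in the spirit of Zlotnik \cite{Zl}.

\item With doping, the equation for $w_x$ contains the source $\bar\Phi'(Y)(\theta-1)$, for which no space-time $L^2$ bound is available. We therefore estimate on time intervals of length one and track the dependence on $\Theta_*=\sup\theta$. The maximum principle then bounds $\Theta_*$ by $\Theta_*^{3/4}$ times a logarithm. No upper bound for $\kappa$ is needed.

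\item For the decay we use Schonbek's Fourier splitting \cite{Sc}. The critical term $(\theta-1)u_x$ is removed by passing to the entropy and correcting the electric field. The remaining terms are controlled by the total dissipation, without smallness.
\end{enumerate}

\subsection{Outline of the paper and notations}
Sections 2 and 3 prove Theorems \ref{thm1} and \ref{thm2}. The stationary state, the Poisson equation and local existence are treated in the appendix.

\textit{Notations.} The norms of $L^2$, $H^j$ and $L^\infty$ on $\bbR$ are $\|\cdot\|$, $\|\cdot\|_j$ and $\|\cdot\|_\infty$. We often use $\|f\|_\infty^2\le\|f\|\|f_x\|$. Unmarked integrals are over $x\in\bbR$. Positive constants $c,C,C_i$ depend only on the quantities listed in Theorem \ref{thm1}, and never on $T$ or $\alpha$. For $f\ge0$ on $[0,T]$ we put
\[
\av{f}=\sup\Big\{\int_s^tf\,d\tau:\ 0\le s\le t\le T,\ t-s\le1\Big\}.
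\]
For nonnegative $f_0,f_1,f_2$, integration with the factor $e^{ct}$ shows that
\begin{equation}\label{ode}
f_0'+cf_0+f_1\le f_2\quad\Longrightarrow\quad \sup f_0+\av{f_1}\le C\big(f_0(0)+\av{f_2}\big).
\end{equation}

\section{The proof of Theorem \ref{thm1}}
We begin with local existence, which is proved in the appendix.

\begin{lemma}\label{lem-local}
Under \eqref{hyp-b}, \eqref{hyp-mu} and \eqref{hyp-data}, there is a strong solution on a time interval whose length depends only on the quantities listed in Theorem \ref{thm1}. Strong solutions are unique.
\end{lemma}

Set
\[
\vartheta=\theta-1,\qquad \sigma=\frac{\mu u_x}v-p,\qquad q=\frac{\kappa\theta_x}v,\qquad g=\bar\Phi'(Y),\qquad \bar n=e^{-\chi\bar\Phi(Y)},
\]
and write $\bar\rho$ for $\bar\rho(Y)$. Then $c\le\bar\rho,\bar n\le C$, $|g|\le C$ and $|g_t|\le C|u|$. From $Y_t=u$ and $Y_x=v$ we get
\begin{equation}\label{w}
w_t=(\bar\rho u)_x,\qquad \frac{w_t}w=\frac{u_x}v+\frac{gu}R,\qquad \frac{w_x}w=\frac{v_x}v+\frac{gv}R .
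\end{equation}
The system becomes
\begin{equation}\label{sys}
u_t=\sigma_x+g+E,\qquad c_v\theta_t=q_x+\sigma u_x,\qquad E_x=1-w+v\bar n(1-e^{-\chi\psi}).
\end{equation}
The momentum equation can also be written $u_t=(\mu u_x/v)_x+F$, where
\begin{equation}\label{F}
F:=g+E-p_x=-\frac{R\theta_x}v+\frac{pw_x}w-g\vartheta+E=-R\Big(\frac{\theta-w}v\Big)_x+g(1-w)+E .
\end{equation}
Finally, we split the viscous stress as
\begin{equation}\label{MG}
\frac{\mu u_x}v=M(v)_t+G,\qquad M(v)=\int_1^v\frac{h(z)}z\,dz,\qquad G=(\theta^{\alpha_1}-1)\frac{h(v)u_x}v .
\end{equation}

In Sections 2.1--2.3 we consider a strong solution on $[0,T]$ such that
\begin{equation}\label{apriori}
\tfrac12\le\theta^{\alpha_1},\theta^{\alpha_2}\le2,\qquad \av{\|G\|_1^2}\le\varepsilon_1^2 .
\end{equation}
The constant $\varepsilon_1\in(0,1)$ is fixed in Lemma \ref{lem-stress}, and the second condition is used only after that lemma. Both conditions are automatic if $\alpha=0$.

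\subsection{The a priori estimates}
Let $\phi(z)=z-\ln z-1$ and $\Psi(z)=1-(1+z)e^{-z}$, both of which are nonnegative. Define
\begin{gather*}
\mathcal E=\int\Big(R\phi(w)+\frac{u^2}2+c_v\phi(\theta)+\frac{vE^2}2+v\bar n\Psi(\chi\psi)\Big),\\
\mathfrak d=\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2},\qquad D=\int\mathfrak d .
\end{gather*}

\begin{lemma}\label{lem-energy}
We have $\mathcal E'+D=0$. In particular, $\sup\mathcal E+\int_0^TD\,dt\le C$.
\end{lemma}

\begin{proof}
By \eqref{w}, $R\phi(w)_t=(R\bar\rho u)_x-Ru_x/v-gu$. Add the first two equations of \eqref{sys}, multiplied by $u$ and by $1-1/\theta$. The terms $gu$ cancel, and
\[
\Big(R\phi(w)+\frac{u^2}2+c_v\phi(\theta)\Big)_t+\mathfrak d=\Big((\sigma+R\bar\rho)u+\frac{\vartheta q}\theta\Big)_x+uE .
\]
For the last term we pass to the variables $(t,y)$, in which $dy=v\,dx$, $E=\psi_y$, $\rho_t+(\rho u)_y=0$ and
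\begin{equation}\label{Ey}
E_y=\rho-\bar\rho+\bar n(1-e^{-\chi\psi}).
\end{equation}
Lemma \ref{lem-poisson} and the chain rule show that $E_t,\chi\psi_t\in L^\infty(0,T;L^2)$ in these variables. Differentiating \eqref{Ey} gives $(E_t+\rho u)_y=\chi\bar ne^{-\psi}\psi_t$. If $\chi=0$, this means $E_t=-\rho u$. If $\chi=1$, we multiply by $\psi$ and use $\Psi'(z)=ze^{-z}$. In both cases
\[
\frac d{dt}\int_\bbR\Big(\frac{E^2}2+\bar n\Psi(\chi\psi)\Big)dy=-\int_\bbR\rho uE\,dy=-\int_\bbR uE\,dx .
\]
This proves the identity. The bound $\mathcal E(0)\le C$ follows from \eqref{hyp-data} and Lemma \ref{lem-poisson}.
\end{proof}

Put $\Theta(t)=\|\theta(t)\|_\infty\ge1$, and let $\mathcal B=\{t\in[0,T]:\inf_x\theta(t,x)<1/2\}$ be the set of bad times.

\begin{lemma}\label{lem-conseq}
For every $t\in[0,T]$ and every interval $I$,
\begin{gather}
\|g+E\|_\infty\le C_0,\qquad \int_I(v+\theta)\,dx\le C_0(1+|I|),\label{force}\\
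\mathbf 1_{\mathcal B}\le CD,\qquad |\mathcal B|\le C,\qquad \Theta\le4+C_1D\|v\|_\infty .\label{bad}
\end{gather}
\end{lemma}

\begin{proof}
We have $\rho=\bar\rho/w\le C+\rho\phi(w)$, because $\phi(w)\ge1$ for $w\le e^{-2}$. Also $e^{-z}\le e^2+\Psi(z)$. Hence, on every unit interval in $y$, \eqref{Ey} and Lemma \ref{lem-energy} bound the integrals of $|E_y|$ and $E^2$. This bounds $E$. The second part of \eqref{force} follows from $z\le2\phi(z)+2$.

Let $t\in\mathcal B$. Since $\theta\to1$ at infinity, there is an interval $I$ on which $1/2\le\theta\le3/4$ and both values are attained. On it $\phi(\theta)\ge\phi(3/4)$, so $|I|\le C$. Therefore
\[
\frac1{16}\le\Big(\int_I|\theta_x|\Big)^2\le D\int_I\frac{v\theta^2}\kappa\le CD ,
\]
which gives the first two claims in \eqref{bad}. For the third, note that $\theta\le C\phi(\theta)$ when $\theta\ge2$, so
\[
(\sqrt\theta-\sqrt2)_+^2\le\Big(\int_{\{\theta>2\}}\frac{|\theta_x|}{\sqrt\theta}\Big)^2\le D\int_{\{\theta>2\}}\frac{v\theta}\kappa\le CD\|v\|_\infty .\qedhere
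\]
\end{proof}

\subsection{Pointwise estimate of specific volume}
The next lemma is the central estimate.

\begin{lemma}\label{lem-stress}
There is a constant $\varepsilon_1\in(0,1)$ such that, for all $x\in\bbR$ and $0\le s\le t\le T$,
\[
-C(1+t-s)\le\int_s^t\sigma(\tau,x)\,d\tau\le C-2\varepsilon_1(t-s).
\]
\end{lemma}

\begin{proof}
The bounds used below are invariant under translation, so we take $x=0$.

\noindent{\bf Step 1}. Fix $\lambda\ge2$ such that
\begin{equation}\label{lambda}
\frac{R(\lambda-1)^2}{4C_0}\ge C_0\lambda+1,
\end{equation}
and let $\delta=e^{-\lambda}$. Since $\int\phi(w)\le C$ and $c\le v/w\le C$, there is a constant $K$ such that the set $\{x:v(t,x)\notin[K^{-1},K]\}$ has measure at most $\delta$ for every $t$. Choose $\zeta\in C_c^1(0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[K^{-1},K]$. For $0\le x\le1$ define
\[
m(t,x)=\frac{\zeta(v(t,x))}{x^2}\mathbf 1_{[\delta,1]}(x),\qquad Z(t)=\int_0^1m\,dx,\qquad W(t,x)=\frac1{Z(t)}\int_x^1m(t,z)\,dz .
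\]
Removing a set of measure $\delta$ lowers $\int_\delta^1x^{-1}dx=\lambda$ by at most $1$. Hence
\begin{equation}\label{weights}
\int_0^1\sqrt m\,dx\ge\lambda-1,\qquad 1\le Z\le\frac1\delta,\qquad Z\int_0^1W\,dx=\int_0^1xm\,dx\le\lambda .
\end{equation}
We multiply $\sigma_x=u_t-g-E$ by $W$ and integrate over $[0,1]$. As $W(t,0)=1$ and $W(t,1)=0$, we obtain for almost every $t$
\begin{equation}\label{rep}
\sigma(t,0)=-\frac d{dt}\int_0^1Wu\,dx-P+\mathcal R,
\end{equation}
where
\[
P=\frac1Z\int_0^1mp\,dx-\int_0^1W(g+E)\,dx,\qquad \mathcal R=\int_0^1W_tu\,dx+\frac1Z\int_0^1\frac{m\mu u_x}v\,dx .
\]

\noindent{\bf Step 2}. Since $m/v\le C$ and $0\le W\le1$, \eqref{force} gives $|P|\le C$. If $t\notin\mathcal B$, the Cauchy--Schwarz inequality yields
\[
\int_0^1mp\,dx\ge\frac R2\int_0^1\frac mv\,dx\ge\frac R2\,\frac{\big(\int_0^1\sqrt m\,dx\big)^2}{\int_0^1v\,dx}\ge\frac{R(\lambda-1)^2}{4C_0}.
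\]
By \eqref{lambda} and \eqref{weights}, $ZP\ge1$ and so $P\ge\delta$ for such $t$. In view of \eqref{bad}, at all times
\[
\delta-CD\le P\le C .
\]

Next, $|m_t|\le C|\zeta'(v)u_x|$, and $v$, $1/v$, $\mu$ are bounded where $v\in\operatorname{supp}\zeta$. Using $Z\ge1$ and $\|u\|\le C$, we find
\[
|\mathcal R|\le C\int_0^1\mathbf 1_{\{v\in\operatorname{supp}\zeta\}}|u_x|\,dx\le CD^{1/2}\Big(\int_0^1\theta\,dx\Big)^{1/2}\le\frac\delta2+CD .
\]
Finally, $|\int_0^1Wu\,dx|\le C$. Integrating \eqref{rep} in time proves the lemma with $\varepsilon_1=\delta/4$.
\end{proof}

\begin{lemma}\label{lem-v}
We have $C^{-1}\le v\le C$ on $[0,T]\times\bbR$.
\end{lemma}

\begin{proof}
By \eqref{MG}, $M(v)_t=p+\sigma-G$. By \eqref{apriori}, $\int_s^t\|G\|_\infty d\tau\le\varepsilon_1(1+t-s)$. Thus Lemma \ref{lem-stress} gives
\begin{equation}\label{cross}
-C_2(1+t-s)\le M(v(t,x))-M(v(s,x))-\int_s^tp(\tau,x)\,d\tau\le C_2-\varepsilon_1(t-s).
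\end{equation}
We also note that $M(z_2)-M(z_1)\ge h_0\ln(z_2/z_1)$ for $z_2\ge z_1$.

\noindent{\bf Step 1}. Let $a=\min\{N_0^{-1},R/(2C_2)\}$. Suppose $v(t,x)<a$, and let $s<t$ be the last time at which $v(s,x)=a$. On $[s,t]\setminus\mathcal B$ we have $p(\cdot,x)\ge C_2$. The left inequality in \eqref{cross} therefore gives
\[
h_0\ln\frac a{v(t,x)}\le M(a)-M(v(t,x))\le C_2(1+|\mathcal B|)\le C .
\]
This is the lower bound.

\noindent{\bf Step 2}. Define $\Lambda$ by $h_0\ln\Lambda=C_2+2$. By Lemma \ref{lem-energy}, we can divide $[0,T]$ into at most $C$ intervals $[t_j,t_{j+1}]$ on each of which $2RC_1\Lambda\int D\,dt\le1$. It suffices to prove the following claim: if $A\ge4R/\varepsilon_1$ and $\|v(t_j)\|_\infty\le A$, then $\|v\|_\infty<2\Lambda A$ on $[t_j,t_{j+1}]$.

If the claim fails, let $t$ be the first time in this interval with $\|v(t)\|_\infty=2\Lambda A$. Choose $x$ with $v(t,x)\ge\Lambda A$, and let $s\in[t_j,t)$ be the last time at which $v(s,x)=A$. By \eqref{bad}, $p(\cdot,x)\le\varepsilon_1+2RC_1\Lambda D$ on $[s,t]$. The right inequality in \eqref{cross} then gives $h_0\ln\Lambda\le C_2+1$, a contradiction.
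\end{proof}

\subsection{Pointwise estimate of temperature}
We now have $c\le\mu\le C$ and $|v_x|\le C(1+|w_x|)$. Since $(z-1)^2\le2\max\{1,z\}\phi(z)$, Lemmas \ref{lem-energy} and \ref{lem-conseq} give
\begin{equation}\label{low}
\|(w-1,u,E)\|\le C,\qquad \|\vartheta\|^2\le C\Theta,\qquad \av\Theta\le C .
\end{equation}
For the lower bound we restart a comparison argument at good times, as in \cite{WZhang}.

\begin{lemma}\label{lem-theta-low}
We have $\theta\ge c$ and $\kappa\ge c$ on $[0,T]\times\bbR$.
\end{lemma}

\begin{proof}
Completing the square gives $\sigma u_x\ge-R^2\theta^2/(4\mu v)\ge-c_vC\theta^2$. Let $\ell'=-C\ell^2$ with $\ell(s)=\min\{1/2,\inf\theta(s)\}$. Testing the temperature equation with $(\ell-\theta)_+$, which has compact support, shows that $\|(\ell-\theta)_+\|$ does not increase. So $\theta(t)\ge\ell(t)$ for $t\ge s$. Given $t$, we can choose $s\le t$ with $t-s\le|\mathcal B|+1$ and with either $s=0$ or $s\notin\mathcal B$. Hence $\theta\ge c$. The bound for $\kappa$ follows from \eqref{hyp-mu} where $\theta\ge1/2$, and from compactness elsewhere.
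\end{proof}

\begin{lemma}\label{lem-theta-up}
We have $\theta\le C$ and $\sup_t\|(w_x,u_x)\|^2+\av{\|u_{xx}\|^2}\le C$.
\end{lemma}

\begin{proof}
Let $\Theta_*=\sup_{[0,T]}\Theta$ and $L=1+\ln\Theta_*$, so that $1\le L\le\Theta_*<\infty$.

\noindent{\bf Step 1}. Multiply the momentum equation by $u$, and use the last form of $F$ in \eqref{F} together with \eqref{low}. This gives $\frac d{dt}\|u\|^2+c\|u_x\|^2\le C\Theta$, whence
\begin{equation}\label{s1}
\av{\|u_x\|^2}\le C .
\end{equation}

\noindent{\bf Step 2}. Multiply the temperature equation by $\ln\theta$. Since $|\theta\ln\theta|\le L|\vartheta|$,
\[
c_v\frac d{dt}\int(\theta\ln\theta-\vartheta)+\int\frac{\kappa\theta_x^2}{v\theta}=\int\sigma u_x\ln\theta\le CL\big(\|u_x\|^2+\|\vartheta\|^2\big).
\]
Moreover $0\le\theta\ln\theta-\vartheta\le CL\phi(\theta)$. Thus \eqref{low}, \eqref{s1} and $\kappa\ge c$ imply
\begin{equation}\label{s2}
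\av{\int\frac{\theta_x^2}\theta}\le CL .
\end{equation}

\noindent{\bf Step 3}. We adapt the variable of Kanel$'$ \cite{Ka} to the stationary state by setting
\[
\omega=\frac{h(v)w_x}w=M(v)_x+\frac{vh(v)g}R .
\]
Since $M(v)_{xt}=u_t-F-G_x$, \eqref{F} gives
\begin{equation}\label{omega}
(\omega-u)_t+\frac{R\theta}{vh}\,\omega=\frac{R\theta_x}v-E-G_x+\Gamma,\qquad \Gamma=g\vartheta+\frac{(vhg)_t}R .
\end{equation}
Here $|\Gamma|\le C(|\vartheta|+|u|+|u_x|)$. Multiplying by $\omega-u$ and using $\theta\ge c$, we obtain
\[
\frac d{dt}\|\omega-u\|^2+c\int\theta(\omega-u)^2\le C\Big(\Theta+\int\frac{\theta_x^2}\theta+\|u_x\|^2+\|G_x\|^2\Big).
\]
By \eqref{ode}, \eqref{apriori} and \eqref{low}--\eqref{s2},
\begin{equation}\label{s3}
\sup_t\|w_x\|^2+\av{\int\theta w_x^2}\le CL .
\end{equation}

\noindent{\bf Step 4}. Multiply $u_t=(hu_x/v)_x+G_x+F$ by $-2u_{xx}$. Since
\[
\|v_xu_x\|^2\le C\|u_x\|^2+C\|w_x\|^2\|u_x\|\|u_{xx}\|,
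\]
Young's inequality gives
\begin{equation}\label{ux}
\frac d{dt}\|u_x\|^2+c\|u_{xx}\|^2\le C(1+\|w_x\|^4)\|u_x\|^2+C\|G_x\|^2-2\int Fu_{xx}.
\end{equation}
By \eqref{F}, $\|F\|^2\le C\Theta_*\int(\theta_x^2/\theta+\theta w_x^2)+C\Theta$. We add $\|u_x\|^2$ to both sides of \eqref{ux} and apply \eqref{ode}. The result is
\begin{equation}\label{s4}
\sup_t\|u_x\|^2+\av{\|u_{xx}\|^2}\le C(L^2+\Theta_*L)\le C\Theta_*L .
\end{equation}

\noindent{\bf Step 5}. Let $\ell(t)=1+\Theta(s)+c_v^{-1}\int_s^t\|\sigma u_x\|_\infty d\tau$. Testing the temperature equation with $(\theta-\ell)_+$ gives $\Theta(t)\le\ell(t)$ for $t\ge s$. If $t\le1$ we take $s=0$. Otherwise \eqref{low} provides $s\in[t-1,t]$ with $\Theta(s)\le C$. Hence
\[
\Theta_*\le C+C\av{\|u_x\|_\infty^2}+C\av{\Theta^2}^{1/2}\av{\|u_x\|_\infty^2}^{1/2}.
\]
By \eqref{s1} and \eqref{s4}, $\av{\|u_x\|_\infty^2}\le C(\Theta_*L)^{1/2}$. By \eqref{low}, $\av{\Theta^2}\le C\Theta_*$. It follows that
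\[
\Theta_*\le C\Theta_*^{3/4}(1+\ln\Theta_*)^{1/4}.
\]
So $\Theta_*\le C$, and \eqref{s3} and \eqref{s4} complete the proof.
\end{proof}

\begin{lemma}\label{lem-q}
We have $\sup_t\|\theta_x\|^2+\av{\|\theta_{xx}\|^2}\le C$. Moreover, $\|\theta_{xx}\|\le C\|q\|_1$ and
\begin{equation}\label{q}
\frac d{dt}\|q\|^2+c\|q_x\|^2\le C\big(\|q\|^2+\|u_x\|_1^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The pair $(v,\theta)$ now stays in a fixed compact subset of $(0,\infty)^2$. Regard $\tilde\kappa=\kappa/v$ as a function of $(v,\theta)$. Mollifying $v$ and $\theta$ and passing to the limit shows that
\[
q_t=(\tilde\kappa\theta_t)_x+\tilde\kappa_v(u_x\theta_x-v_x\theta_t)
\]
in distributions. The right side is in $L^2(0,T;H^{-1})$ and $q\in L^2(0,T;H^1)$, so we may test with $q$. Substituting $c_v\theta_t=q_x+\sigma u_x$, we find
\[
\frac d{dt}\|q\|^2+c\|q_x\|^2\le C\|\sigma u_x\|^2+C\int(1+u_x^2+w_x^2)q^2\le C\big(\|u_x\|_1^2+\|q\|^2+\|q\|\|q_x\|\big).
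\]
This gives \eqref{q}. Since $\|q\|^2\le CD$, \eqref{ode} bounds $\sup\|q\|^2+\av{\|q_x\|^2}$. Finally, $\theta_x=q/\tilde\kappa$ gives $\|\theta_{xx}\|\le C(1+\|(w_x,\theta_x)\|)\|q\|_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\noindent{\bf Step 1. Global existence.} For $T$ below the maximal existence time, put
\[
\mathcal N(T)=\sup_{t\le T}\big(\|(1/v,1/\theta)\|_\infty+\|(w-1,u,\vartheta,E,\chi\psi)\|_1^2\big)+\av{\|u_{xx}\|^2}.
\]
This is continuous in $T$. Lemmas \ref{lem-v}--\ref{lem-q}, with \eqref{low} and Lemma \ref{lem-poisson}, show that \eqref{apriori} implies $\mathcal N(T)\le C_*$. We may assume $C_*\ge\mathcal N(0)$. Conversely, if $\mathcal N(T)\le2C_*$, then differentiation of $G$ in \eqref{MG} gives
\begin{equation}\label{Gsmall}
|\theta^{\alpha_i}-1|\le C|\alpha|,\qquad \|G\|_1\le C|\alpha|\|u_x\|_1 .
\end{equation}
For $|\alpha|\le\epsilon_0$ with $\epsilon_0$ small, these imply \eqref{apriori}. By continuity, $\mathcal N\le C_*$ as long as the solution exists. Lemma \ref{lem-local} can then be restarted at any time with a fixed lifespan. Hence the solution is global and satisfies \eqref{res1} and \eqref{res2}.

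\smallskip
\noindent{\bf Step 2. Convergence of $u$ and $\theta$.} We decrease $\epsilon_0$ so that, by \eqref{Gsmall}, the contribution of $u_{xx}$ to $\|G_x\|^2$ is absorbed in \eqref{ux}. For a small fixed $\delta_0>0$, \eqref{ux} and Lemma \ref{lem-q} show that $\mathcal I=\|u_x\|^2+\delta_0\|q\|^2$ satisfies
\begin{equation}\label{I}
\mathcal I'+c\|(u_{xx},\theta_{xx})\|^2\le C\|(u_x,\theta_x)\|^2-2\int Fu_{xx}.
\end{equation}
As $\|F\|\le C$, we have $\mathcal I'\le C$. Since also $\mathcal I\in L^1(0,\infty)$, it follows that $\mathcal I\to0$. Thus
\begin{equation}\label{conv}
\|(u_x,\theta_x)\|+\|(u,\vartheta)\|_\infty\to0 .
\end{equation}

\smallskip
\noindent{\bf Step 3. Convergence of $w$ and of the field.} Suppose that $|w-1|+|\chi\psi|\ge\delta>0$ at points $(t_j,x_j)$ with $t_j\to\infty$. By \eqref{w}, \eqref{res2} and Lemma \ref{lem-poisson}, the functions $w-1$, $E$, $\chi\psi$ are bounded in $H^1$ and uniformly Lipschitz in $t$ with values in $L^2$. They are therefore uniformly H\"older continuous in $(t,x)$. So are $\bar\rho$, $\bar n$ and $v=w/\bar\rho$, because $Y$ is Lipschitz.

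Translate all these functions by $(t_j,x_j)$. Along a subsequence they converge locally uniformly on $[0,1]\times\bbR$, and $w_x$ converges weakly in $L^2$. We keep the same names for the limits, which satisfy $w-1,E,\chi\psi\in L^\infty(0,1;H^1)$. By \eqref{conv} and the momentum equation, the translates of $F$ tend to zero in distributions. Hence \eqref{F} gives
\[
vE=-R(\ln w)_x
\]
in the limit. If $\chi=1$, then also $\psi_x=vE$, so $\psi=-R\ln w$. In both cases the limit of the last equation in \eqref{sys} yields, for almost every $t$,
\[
0\le\int vE^2=R\int E_x\ln w=R\int\big(1-w+v\bar n(1-w^{\chi R})\big)\ln w .
\]
The last integrand is negative wherever $w\ne1$. Thus $w\equiv1$ and $\chi\psi\equiv0$, which contradicts the choice of $(t_j,x_j)$.

Consequently $\|(w-1,\chi\psi)\|_\infty\to0$, and then $\|E_x\|_\infty\to0$. Since $\|E\|_\infty^3\le3\|E\|^2\|E_x\|_\infty$, also $\|E\|_\infty\to0$. Interpolation with \eqref{res2} proves \eqref{res3}.

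\smallskip
\noindent{\bf Step 4. The case $b\equiv0$.} Now $g=\Gamma=0$, $\omega=M(v)_x$ and $\int u\omega_t=-\int hu_x^2/v$. Multiplying \eqref{omega} by $\omega$ and using \eqref{Gsmall}, we get
\[
\frac d{dt}\int\Big(\frac{\omega^2}2-u\omega\Big)+c\|v_x\|^2+\int E\omega\le C\|(u_x,\theta_x)\|^2+C|\alpha|^2\|u_{xx}\|^2 .
\]
The electric term is dissipative, as observed in \cite{ZZ}:
\[
\int E\omega=\int(ve^{-\chi\Phi}-1)\big(M(v)-M(e^{\chi\Phi})\big)+\chi\int h(e^{\chi\Phi})vE^2\ge c\|(E_x,\chi E)\|^2 .
\]
In \eqref{I} we use $-\int Fu_{xx}\le C\|(v_x,\theta_x)\|\|u_{xx}\|+\|E_x\|\|u_x\|$. Define
\[
\mathcal H=\mathcal E+\delta_1\int\Big(\frac{\omega^2}2-u\omega\Big)+\delta_2\mathcal I,\qquad
\mathcal D=\|(v_x,E_x,\chi E)\|^2+\|(u_x,\theta_x)\|_1^2 .
\]
Choosing first $\delta_1$, then $\delta_2$, and then $\epsilon_0$ small, we obtain
\begin{equation}\label{lyap}
\mathcal H'+c\mathcal D\le0,\qquad c\mathcal H\le\|(v-1,u,\vartheta)\|_1^2+\|(E,\chi\Phi)\|^2\le C\mathcal H .
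\end{equation}
This gives the integral bound in \eqref{res4}. The function $\|(v_x,E_x,\chi E)\|$ is uniformly continuous in $t$, by $v_{xt}=u_{xx}$ and Lemma \ref{lem-poisson}. Being square integrable, it tends to zero. \qed

\section{The proof of Theorem \ref{thm2}}
Let $\chi=0$, $b\equiv0$ and $U=(E,u,\vartheta)$. Then $v=1-E_x$ and $\mathcal D=\|U_x\|_1^2$, and $\mathcal H$ is comparable to $\|U\|_1^2+\|v_x\|^2$. We write $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, and denote by $\mu_1,\kappa_1$ the values of $\mu,\kappa$ at $v=\theta=1$.

\subsection{Pointwise estimate of low frequencies}

\begin{lemma}\label{lem-freq}
For every $t\ge0$ and almost every $|\xi|\le1$,
\[
|\hat U(t,\xi)|\le C\big(|\hat U_0(\xi)|+1+\xi^2t\big).
\]
\end{lemma}

\begin{proof}
Put $Q=\phi(\theta)+R\phi(v)/c_v$. The entropy
\[
S=c_v\ln\theta+R\ln v=c_v(\vartheta-Q)-RE_x
\]
satisfies $S_t=(q/\theta)_x+\mathfrak d$. Hence
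\begin{equation}\label{lin}
\begin{cases}
E_t=-u,\\
u_t=E-RE_{xx}-R\vartheta_x+\mu_1u_{xx}+\partial_xN_1,\\
c_v(\vartheta-Q)_t=-Ru_x+\kappa_1\vartheta_{xx}+\partial_xN_2+\mathfrak d,
\end{cases}
\end{equation}
where
\[
N_1=\Big(\frac\mu v-\mu_1\Big)u_x-\frac{R(\vartheta+E_x)E_x}v,\qquad N_2=\Big(\frac\kappa{v\theta}-\kappa_1\Big)\theta_x .
\]
Each of $N_1$, $N_2$, $Q_t$ is bounded by $C|(\vartheta,E_x)|\,|(U_x,\theta_t)|$. Also $\|\theta_t\|\le C\mathcal D^{1/2}$ by \eqref{sys} and \eqref{res2}. Thus
\begin{equation}\label{L1}
\|Q\|_{L^1}\le C,\qquad \|(N_1,N_2,Q_t)\|_{L^1}\le C\mathcal D^{1/2},\qquad \|\mathfrak d\|_{L^1}\le C\mathcal D .
\end{equation}

The linear part of \eqref{lin} has the symbol
\[
A=\begin{pmatrix}0&-1&0\\1+R\xi^2&-\mu_1\xi^2&-iR\xi\\0&-iR\xi/c_v&-\kappa_1\xi^2/c_v\end{pmatrix}.
\]
Along $V_t=AV$, the form $(1+R\xi^2)|V_1|^2+|V_2|^2+c_v|V_3|^2$ does not increase. So $|e^{tA}|\le C$ for $t\ge0$ and $|\xi|\le1$. The vector $\mathbf e=(iR\xi,0,1)$ satisfies $A\mathbf e=(0,iR^2\xi^3,-\kappa_1\xi^2/c_v)=O(\xi^2)$. For $V=\hat U-\hat Q\mathbf e$, system \eqref{lin} becomes
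\[
V_t-AV=\hat QA\mathbf e+\big(-iR\xi\hat Q_t,\ i\xi\hat N_1,\ c_v^{-1}(i\xi\hat N_2+\hat{\mathfrak d})\big).
\]
By \eqref{L1}, the right side is bounded by $C(\xi^2+\mathcal D)$. Since $\int_0^\infty\mathcal D\,dt\le C$, Duhamel's formula proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\noindent{\bf Step 1. Decay of the energy.} For $0<\varrho\le1$, Plancherel's theorem gives
\[
\mathcal H\le C\int_{|\xi|\le\varrho}|\hat U|^2d\xi+C\varrho^{-2}\mathcal D .
\]
Take $\varrho^2=K/(K+t)$ with a large constant $K$. By \eqref{lyap} and Lemma \ref{lem-freq},
\[
\frac d{dt}\big((K+t)\mathcal H\big)\le C\int_{|\xi|\le\varrho}|\hat U|^2d\xi\le C\int_{|\xi|\le\varrho}|\hat U_0|^2d\xi+C\varrho .
\]
The right side tends to zero, so $\mathcal H\to0$. Since $\Phi_x=vE$, this is \eqref{dec0}.

From now on let $U_0\in L^1$. The right side is then at most $C\varrho$, and with \eqref{lyap} we obtain
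\begin{equation}\label{Hdec}
\mathcal H(t)+\int_t^\infty\mathcal D\,ds\le C(1+t)^{-1/2}.
\end{equation}

\smallskip
\noindent{\bf Step 2. Decay of the derivatives.} Write the temperature equation as
\[
c_v\theta_t+Ru_x-\kappa_1\theta_{xx}=N_3:=(\sigma+R)u_x+\big((\kappa/v-\kappa_1)\theta_x\big)_x .
\]
Multiply this by $-\theta_{xx}$ and the second equation of \eqref{lin} by $-u_{xx}$. For $\mathcal H_1=\|E_x\|^2+R\|v_x\|^2+\|u_x\|^2+c_v\|\theta_x\|^2$ we get
\[
\tfrac12\mathcal H_1'+\mu_1\|u_{xx}\|^2+\kappa_1\|\theta_{xx}\|^2=-\int(u_{xx}\partial_xN_1+\theta_{xx}N_3).
\]
With $\eta(t)=\|(\vartheta,v-1)\|_\infty$, the definitions of $N_1$ and $N_3$ give
\[
\|(\partial_xN_1,N_3)\|^2\le C\eta^2\|(u_{xx},\theta_{xx})\|^2+C(\eta^2+\mathcal D)\mathcal H_1 .
\]
By \eqref{Hdec}, $\eta^2\le C(1+t)^{-1/2}$. Hence $\mathcal H_1'\le C(\eta^2+\mathcal D)\mathcal H_1$ for $t\ge C$. Moreover $\eta^2\le C(\mathcal H\mathcal D)^{1/2}$, so \eqref{Hdec} and the Cauchy--Schwarz inequality give $\int_{t/2}^t(\eta^2+\mathcal D)\,ds\le C$. By Gronwall's inequality, for large $t$,
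\[
\mathcal H_1(t)\le\frac Ct\int_{t/2}^t\mathcal H_1\,ds\le\frac Ct\int_{t/2}^t\mathcal D\,ds\le Ct^{-3/2}.
\]
This is \eqref{dec2}. Interpolation with \eqref{Hdec} gives \eqref{dec1}.

\smallskip
\noindent{\bf Step 3. The lower bound.} The entropy equation gives
\[
\hat S(t,\xi)=\hat S(0,\xi)+\int_0^t\hat{\mathfrak d}\,ds+\int_0^t\big(i\xi\hat N_2-\kappa_1\xi^2\hat\vartheta\big)ds .
\]
Let $t\ge1$ and $|\xi|\le\delta t^{-1/2}$, with $0<\delta\le1$. By \eqref{L1} and Lemma \ref{lem-freq}, the last integral is bounded by $C\delta$. Since $\mathcal E\to0$, Lemma \ref{lem-energy} gives $\int_0^\infty D\,dt=\mathcal E(0)$. By dominated convergence, as $t\to\infty$ the sum of the first two terms tends, uniformly for these $\xi$, to
\[
c_v\int(\vartheta-Q)(0,x)\,dx+\mathcal E(0)=\mathfrak m .
\]
If $\mathfrak m\ne0$, fix $\delta$ so small that $|\hat S|\ge|\mathfrak m|/2$ for these $\xi$ and all large $t$. Then $\liminf t^{1/4}\|S\|>0$. Finally, $\|S\|\le C\|\vartheta\|+C\|v-1\|$, and the last term is $O(t^{-3/4})$. This completes the proof. \qed

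\section{Appendix}

\begin{lemma}\label{lem-stat}
Under \eqref{hyp-b}, equation \eqref{stat} has exactly one bounded solution, and $\|\bar\Phi\|_{W^{2,\infty}}\le C$.
\end{lemma}

\begin{proof}
Let $f(z)=e^{z/R}-e^{-\chi z}$, so that $f'>0$. By \eqref{hyp-b} there are constants $z_-\le z_+$ with $f(z_-)\le b\le f(z_+)$. On $(-j,j)$, solve $\varphi''=f(\varphi)-b$ with boundary values $z_-$ by minimizing the associated convex functional. Testing with $(\varphi-z_+)_+$ and $(z_--\varphi)_+$ gives $z_-\le\varphi\le z_+$. Hence $\varphi''$ and $\varphi'$ are bounded uniformly in $j$, and a subsequence converges to a solution.

The difference $z$ of two bounded solutions satisfies $(z^2)''\ge c'z^2$ for some $c'>0$. So $z^2$ is convex and bounded, hence constant, hence zero.
\end{proof}

Call a map $Y:\bbR\to\bbR$ \emph{$K$-admissible} if $v=Y_x$ and $w=v\bar\rho(Y)$ satisfy $K^{-1}\le v\le K$ and $\|w-1\|_1\le K$.

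\begin{lemma}\label{lem-poisson}
Let $Y\in Y_0+H^1$ be $K$-admissible. If $\chi=0$, the last equation of \eqref{sys} has a unique solution $E\in H^1$, and $\|E_x\|\le K$. If $\chi=1$, it has a unique solution $\psi\in H^1$, and $\|(\psi,E)\|_1\le C(K)$. In both cases, for two such maps,
\begin{equation}\label{lip}
\|(E_1-E_2,\chi\psi_1-\chi\psi_2)\|_1\le C(K)\|Y_1-Y_2\|_1 .
\end{equation}
In particular, $\|\partial_t(E,\chi\psi)\|_1\le C(K)\|u\|_1$ along a strong solution for which $Y(t)$ is $K$-admissible.
\end{lemma}

\begin{proof}
If $\chi=0$, then $E=E_0-\int_{Y_0}^Y\bar\rho(y)\,dy$, and all claims follow from this formula.

If $\chi=1$, the solutions are the critical points in $H^1$ of the strictly convex $C^1$ functional
\[
J(\psi)=\int\Big(\frac{\psi_x^2}{2v}+v\bar n(e^{-\psi}-1+\psi)+(1-w)\psi\Big).
\]
Let $B=\int(\psi_x^2+\min\{\psi^2,|\psi|\})$. Then
\[
\|\psi\|_\infty^{3/2}\le1+\frac32\int_{\{|\psi|>1\}}|\psi|^{1/2}|\psi_x|\le1+B,\qquad\text{so}\qquad \|\psi\|^2\le(1+B)^{5/3}.
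\]
Hence $J\ge c(K)B-K(1+B)^{5/6}$, and $J$ is coercive. Its minimizer has $J\le0$, so $\|\psi\|_1\le C(K)$. The equation then bounds $\|E\|_1$, and therefore $\|\psi_x\|_\infty$.

The differences of $v$, $w$ and $v\bar n$ are bounded in $L^2$ by $C(K)\|Y_1-Y_2\|_1$. Subtract the two equations and test with $\psi_1-\psi_2$. Since the $\psi_i$ are bounded, this gives
\[
c(K)\|\psi_1-\psi_2\|_1^2\le C(K)\|Y_1-Y_2\|_1\|\psi_1-\psi_2\|_1 .
\]
The estimate for $E_1-E_2$ follows from $E=\psi_x/v$ and the equation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-local}]
The normalization $Y_0(0)=0$ plays no role, since \eqref{hyp-b} is invariant under translation. Let $z=(u,\vartheta)$. We regard $Y$, $v$, $w$ and, by Lemma \ref{lem-poisson}, $E$ as functions of $u$. With $a=\operatorname{diag}(\mu/v,\kappa/(c_vv))$ and $a_0=a|_{t=0}$, the problem reads
\[
z_t-a_0z_{xx}=\mathcal F(z):=(a-a_0)z_{xx}+a_xz_x+(F,\sigma u_x/c_v).
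\]
Each component of $-a_0\partial_x^2$ is self-adjoint and nonnegative in $L^2$ with the weight $a_0^{-1}$, with domain $H^2$ and form domain $H^1$. So, for $T\le1$ and a given right side $f$, the linear problem has a unique solution, and
\[
\|z\|_{\mathcal X_T}\le C_3\big(\|z_0\|_1+\|f\|_{L^2L^2}\big).
\]

Consider the set of $z\in\mathcal X_T$ with $z(0)=z_0$ and $\|z\|_{\mathcal X_T}\le C_3(N_0+1)$. For every $z\in\mathcal X_T$, the inequality $\|f\|_\infty^2\le\|f\|\|f_x\|$ and H\"older's inequality in time give
\begin{equation}\label{short}
\|z-z(0)\|_{L^\infty L^\infty}+\|z_x\|_{L^2L^\infty}+\|z\|_{L^2H^1}+\Big\|\int_0^tz\,ds\Big\|_{L^\infty H^2}\le CT^{1/4}\|z\|_{\mathcal X_T}.
\end{equation}
Write $\Delta$ for the difference between two states. Since $\bar\rho\in W^{2,\infty}$ and $v_x$ is bounded in $L^2+L^\infty$, we have $\|\Delta w\|_1\le C\|\Delta Y\|_2$. Thus, for small $T$, every $z$ in our set has $v,\theta\ge(2N_0)^{-1}$ and a $C$-admissible $Y$.

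We use the middle form of $F$ in \eqref{F}, the Lipschitz continuity of $\bar\Phi'$, and \eqref{lip}. For almost every $t$ they give
\begin{align*}
\|\Delta\mathcal F\|\le{}&CT^{1/4}\|\Delta z_{xx}\|+C\|\Delta z_x\|_\infty+C\|\Delta z\|_1\\
&+C(1+\|z_1\|_2+\|z_2\|_2)\big(\|\Delta z\|_\infty+\|\Delta Y\|_2\big),\\
\|\mathcal F\|\le{}&C\big(1+T^{1/4}\|z_{xx}\|+\|z_x\|_\infty\big).
\end{align*}
By \eqref{short}, $\|\Delta\mathcal F\|_{L^2L^2}\le CT^{1/4}\|\Delta z\|_{\mathcal X_T}$ and $\|\mathcal F\|_{L^2L^2}\le CT^{1/4}$. The contraction principle gives a solution for small $T$. The same difference estimate, applied on successive short intervals, shows that any two strong solutions coincide.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CHS} Y. Chen, B. Huang and X. Shi, Global well-posedness of classical solutions to the compressible Navier--Stokes--Poisson equations with slip boundary conditions in 3D bounded domains, arXiv:2102.07938.

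\bibitem{DuZ} Y. Du and H. Zhao, Global existence of strong and weak solutions to the 2D compressible Navier--Stokes--Poisson system in bounded domains with large data and vacuum, arXiv:2610.13618.

\bibitem{DZ} B. Ducomet and A. Zlotnik, Stabilization for 1D radiative and reactive viscous gas flows, \emph{C. R. Math.} 338 (2004), 127--132.

\bibitem{Ji} S. Jiang, Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains, \emph{Comm. Math. Phys.} 200 (1999), 181--193.

\bibitem{Ka} Ya. I. Kanel$'$, A model system of equations for the one-dimensional motion of a gas, \emph{Differ. Uravn.} 4 (1968), 721--734.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

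\bibitem{LMZ} H.-L. Li, A. Matsumura and G. Zhang, Optimal decay rate of the compressible Navier--Stokes--Poisson system in $\bbR^3$, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 681--713.

\bibitem{LL} J. Li and Z. Liang, Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier--Stokes system in unbounded domains with large data, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 1195--1208.

\bibitem{LX} K. Li and X. Xu, Large-time behavior of solutions to compressible Navier--Stokes system in unbounded domains with degenerate heat-conductivity and large data, arXiv:2407.12785.

\bibitem{Sc} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 88 (1985), 209--222.

\bibitem{TWW} Z. Tan, Y. Wang and Y. Wang, Stability of steady states of the Navier--Stokes--Poisson equations with non-flat doping profile, \emph{SIAM J. Math. Anal.} 47 (2015), 179--209.

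\bibitem{TYZZ} Z. Tan, T. Yang, H. Zhao and Q. Zou, Global solutions to the one-dimensional compressible Navier--Stokes--Poisson equations with large data, \emph{SIAM J. Math. Anal.} 45 (2013), 547--571.

\bibitem{WZhang} H. Wang and R. Zhang, Initial and initial boundary value problems for the Navier--Stokes equations with temperature-dependent transport coefficients and large data, arXiv:2609.24435.

\bibitem{WZhao} T. Wang and H. Zhao, One-dimensional compressible heat-conducting gas with temperature-dependent viscosity, \emph{Math. Models Methods Appl. Sci.} 26 (2016), 2237--2275.

\bibitem{ZZ} L. Zhang and H. Zhao, Large time behavior of global solutions to one-dimensional non-isentropic compressible Navier--Stokes--Poisson equations with large initial data, arXiv:2611.06309.

\bibitem{Zl} A. A. Zlotnik, Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, \emph{Differ. Equ.} 36 (2000), 701--716.
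\end{thebibliography}

\end{document}
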